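\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\vac}{\xi_{\varnothing}}

\begin{document}

\title{A direct proof that isometric tuples are hyperreflexive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuller and Kennedy showed that the weakly closed algebra generated by $n$ isometries with orthogonal ranges is hyperreflexive, with distance constant at most $95$ if $n=1$ and at most $6$ if $n\geq2$. We give a short proof, based on Cauchy's estimate, that does not use the structure theory of free semigroup algebras. It yields the constant $6$ for every $n$.
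\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Operators $V_1,\ldots,V_n$ on a Hilbert space $\cH$ form an \emph{isometric tuple} $V$ when $V_i^*V_j=\delta_{ij}I$ for all $i$ and $j$. We write $\rW(V)$ for the weakly closed unital algebra that they generate, known as a free semigroup algebra, and $\rW^*(V)$ for the von Neumann algebra that they generate.

For a unital algebra $\cS\subseteq\rB(\cH)$ and an operator $T$, put
\[
\beta(T,\cS)=\sup\|P^\perp TP\|,
\]
where $P$ runs over the projections onto invariant subspaces of $\cS$. The algebra is \emph{reflexive} if it contains every $T$ with $\beta(T,\cS)=0$. Following Arveson \cite{Arv75}, it is \emph{hyperreflexive with distance constant at most $C$} if
\[
\mathrm{dist}(T,\cS)\leq C\,\beta(T,\cS),\quad T\in\rB(\cH).
\]
We apply the same terms to $V$ when they apply to $\rW(V)$.

Davidson \cite{Dav87} proved such an inequality for the unilateral shift. Davidson and Pitts \cite{DP99} did so for its analogue with $n\geq2$, where Bercovici \cite{Ber98} obtained the constant $3$. Davidson, Li and Pitts \cite{DLP05} treated tuples that generate an algebra isomorphic to that of the shift and have a wandering vector, and Kennedy \cite{Ken11} showed that the second hypothesis is automatic. The general case, raised in \cite{DKP01}, was settled by Fuller and Kennedy \cite{FK13}, with constants $95$ for $n=1$ and $6$ for $n\geq2$. Our purpose is to give a simpler proof of their theorem, in the following form.

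\begin{thm}
For every $n\geq1$, every isometric $n$-tuple is hyperreflexive with distance constant at most $6$.
\end{thm}

The proof in \cite{FK13} is the last step of a long development. For $n\geq2$ it needs the structure theorem of \cite{DKP01} and the predual factorization theory of \cite{Ber98,Ken11,Ken13}. For $n=1$ it needs the hyperreflexivity of the shift \cite{Dav87,KP05}, together with theorems on subspaces and direct sums \cite{KL86,KP06}. We use none of these results. Apart from textbook facts, we rely on the Wold decomposition, on Nehari's theorem (for $n=1$), and, as \cite{FK13} does, on Christensen's estimate for von Neumann algebras. Each is stated where it is needed.

Two observations account for the simplification. First, a single wandering vector produces many analytic families of invariant subspaces, and Cauchy's estimate along these families gives the main inequality (Lemma \ref{lem:cauchy}). Second, the assumption that there is no wandering vector supplies approximate null vectors (see \eqref{eq:null}). With these, Kennedy's construction of a wandering vector can be carried out in a Hilbert space norm, in about a page.

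We now fix notation. For a word $w=i_1\cdots i_k$ in the letters $1,\ldots,n$, let $|w|=k$ and $V_w=V_{i_1}\cdots V_{i_k}$, with $V_\varnothing=I$. The Fock space $\cF_n$ has an orthonormal basis $(\xi_w)$ indexed by all words. The shift $L$ is the isometric tuple given by $L_i\xi_w=\xi_{iw}$, and $\cL_n=\rW(L)$. The isometries $R_v\xi_w=\xi_{wv}$ commute with $\cL_n$, and $R_v^*\to0$ strongly as $|v|\to\infty$.

As in \cite{DLP05}, an \emph{intertwiner} for $V$ is a bounded operator $X:\cF_n\to\cH$ with $XL_i=V_iX$ for all $i$. It is determined by $x=X\vac$, and we denote it by $J_x$. Let $\cD$ be the linear space of all vectors $x$ that arise in this way. Then $J_x$ is linear in $x\in\cD$, and
\[
J_x\xi_w=V_wx,\qquad J_x^*y=\sum_w\langle y,V_wx\rangle\xi_w,\qquad J_{V_vx}=J_xR_v.
\]
In particular, $\cD$ is invariant for $V$. A vector $x$ is \emph{wandering} if the vectors $V_wx$ are orthonormal, that is, if $x\in\cD$ and $J_x$ is an isometry. The Wold decomposition \cite{Pop89}, applied to a restriction of $V$, reads as follows.

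\begin{thm}[Wold decomposition]\label{thm:wold}
Let $M$ be a closed invariant subspace for an isometric tuple $V$, and let $M_k=\bigoplus_{|w|=k}V_wM$. Every unit vector in $M\ominus M_1$ is wandering, the subspace $M_\infty=\bigcap_kM_k$ reduces $V$, and
\[
M=M_\infty\oplus\bigoplus_e J_e\cF_n,
\]
where $e$ runs over an orthonormal basis of $M\ominus M_1$.
\end{thm}

Section \ref{sec:wandering} shows that a tuple without wandering vectors generates a self-adjoint algebra. Section \ref{sec:main} contains the distance estimates and the proof of the theorem.

\section{The existence of wandering vectors}\label{sec:wandering}

For $n\geq2$, the proposition in this section is due to Kennedy \cite{Ken11}. From his proof we keep two ideas: a suitable long word makes a vector almost wandering, and the errors can be removed by successive corrections in the manner of Brown \cite{Bro78}. The computations use only the fact that $V_s^*V_t=0$ unless one of the words $s,t$ is a prefix of the other.

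\begin{lem}\label{lem:words}
Let $n\geq2$, let $z\in\cD$ be a unit vector, and put $Z_k=J_zR_{21^k}$. For every $y\in\cH$, every $x\in V_2\cD$ and every word $u$, we have, as $k\to\infty$,
\[
\|Z_k^*y\|\to0,\qquad \|Z_k^*Z_k\xi_u-\xi_u\|\to0,\qquad \|J_x^*Z_k\xi_u\|\to\|J_x^*z\|.
\]
\end{lem}

\begin{proof}
Write $v=21^k$. The first limit holds because $R_v^*\to0$ strongly.

The coefficient of $\xi_w$ in $Z_k^*Z_k\xi_u$ is $\langle V_{uv}z,V_{wv}z\rangle$, which is $1$ for $w=u$. For $w\neq u$ it vanishes unless $wv=uvt$ or $uv=wvt$ for a nonempty word $t$, in which case its modulus is $|\langle z,V_tz\rangle|$. In that case $21^kt$ ends in $21^k$, which forces $|t|>k$. Each $t$ arises from at most two words $w$, so
\[
\|Z_k^*Z_k\xi_u-\xi_u\|^2\leq2\sum_{|t|>k}|\langle z,V_tz\rangle|^2.
\]
This tends to zero, being twice a tail of the series for $\|J_z^*z\|^2$.

Finally, separating the words $w$ that begin with $uv$ from the proper prefixes of $uv$ gives
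\[
\|J_x^*Z_k\xi_u\|^2=\sum_w|\langle V_{uv}z,V_wx\rangle|^2=\|J_x^*z\|^2+\sum_t|\langle V_tz,x\rangle|^2,
\]
where $t$ runs over the nonempty suffixes of $uv$. If $|t|\leq k$, then $t$ begins with $1$, and its term vanishes since $x\in V_2\cH$. The remaining terms belong to a tail of the series for $\|J_z^*x\|^2$.
\end{proof}

Let $V^{(m)}$ denote the direct sum of $m$ copies of $V$.

\begin{prop}\label{prop:wandering}
If $V^{(m)}$ has a wandering vector for some finite $m$, then so does $V$.
\end{prop}

\begin{proof}
Let $(x_1,\ldots,x_m)$ be wandering for $V^{(m)}$, and suppose that $V$ has no wandering vector. By Theorem \ref{thm:wold},
\begin{equation}\label{eq:full}
M=V_1M\oplus\cdots\oplus V_nM\quad\text{for every closed invariant subspace }M.
\end{equation}

If $n=1$, then $V$ is unitary. The scalar spectral measures of the $x_i$ add up to normalized Lebesgue measure, so they have densities $h_i$ with $\sum h_i=1$. Partition the circle into Borel sets $E_i$ with $h_i\geq1/m$ on $E_i$, and let $f_i$ equal $h_i^{-1/2}$ on $E_i$ and $0$ elsewhere. The spectral measure of $\sum f_i(V)x_i$ is normalized Lebesgue measure. Hence this vector is wandering, a contradiction.

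Now let $n\geq2$. The coordinates of an intertwiner for $V^{(m)}$ are intertwiners for $V$, so $\cD\neq0$. We claim that
\begin{equation}\label{eq:null}
\inf\{\|J_x^*z\|\mid z\in\cD,\ \|z\|=1\}=0,\quad x\in\cD.
\end{equation}
Indeed, let $c$ be the infimum and let $h\in\cD$ be a unit vector. By \eqref{eq:full} with $M=\overline{\cD}$, the vectors $V_w^*h$ lie in $\overline{\cD}$, and
\[
c^2=c^2\sum_{|w|=k}\|V_w^*h\|^2\leq\sum_{|w|=k}\|J_x^*V_w^*h\|^2=\sum_{|w|=k}\|L_w^*J_x^*h\|^2\longrightarrow0.
\]

Suppose that $x\in V_2\cD$, $y\in\cH$ and $\delta>0$ satisfy $\|\vac-J_x^*y\|<\delta^2$. Choose a finite sum $\eta=\sum a_u\xi_u$ and then, by \eqref{eq:null}, a unit vector $z\in\cD$, such that
\[
\|\eta\|<\delta^2,\qquad\|\vac-J_x^*y-\eta\|<\delta^2/8,\qquad\|J_x^*z\|\sum|a_u|<\delta^3/8.
\]
With $Z_k$ as in Lemma \ref{lem:words}, put $x'=x+\delta V_2V_1^kz$ and $y'=y+\delta^{-1}Z_k\eta$. Then $x'\in V_2\cD$ and $J_{x'}=J_x+\delta Z_k$, so
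\[
J_{x'}^*y'=J_x^*y+Z_k^*Z_k\eta+\delta Z_k^*y+\delta^{-1}J_x^*Z_k\eta.
\]
By the lemma, the second term tends to $\eta$ (so that $\|Z_k\eta\|\to\|\eta\|$), the third tends to $0$, and the fourth eventually has norm less than $\delta^2/8$. Thus for large $k$,
\[
\|x'-x\|=\delta,\qquad\|y'-y\|<\delta,\qquad\|\vac-J_{x'}^*y'\|<(\delta/2)^2.
\]

Start from $x=y=0$ and $\delta=2$, and repeat this step, halving $\delta$ each time. We obtain two Cauchy sequences, whose limits $x$ and $y$ satisfy $\langle y,x\rangle=1$ and $\langle y,V_wx\rangle=0$ for $w\neq\varnothing$. If $M$ is the closed invariant subspace generated by $x$, then $y$ is orthogonal to every $V_iM$ but not to $M$. This contradicts \eqref{eq:full}.
\end{proof}

\begin{cor}\label{cor:member}
An operator $S\in\rW^*(V)$ belongs to $\rW(V)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $V$ has no wandering vector;
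\item[(b)] there is $B\in\rB(\cF_n)$ such that $SX=XB$ for every intertwiner $X$.
\end{enumerate}
\end{cor}

\begin{proof}
It suffices to show that $S^{(m)}M\subseteq M$ for every finite $m$ and every closed invariant subspace $M$ of $V^{(m)}$, since taking $M$ cyclic then shows that $S$ is a strong limit of polynomials in $V$. Decompose $M$ by Theorem \ref{thm:wold}. The reducing summand is invariant for $S^{(m)}\in\rW^*(V^{(m)})$. In case (a) there are no other summands, by Proposition \ref{prop:wandering}. In case (b), applying the hypothesis to the coordinates of $J_e$ gives $S^{(m)}J_e=J_eB$, so the other summands are invariant too.
\end{proof}

\section{The hyperreflexivity of isometric tuples}\label{sec:main}

Fix an isometric $n$-tuple $V$ and an operator $T\in\rB(\cH)$, and write $\beta=\beta(T,\rW(V))$. By definition,
\begin{equation}\label{eq:test}
|\langle Tx,y\rangle|\leq\beta\|x\|\|y\|\quad\text{if }\langle V_wx,y\rangle=0\text{ for all }w.
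\end{equation}

The next lemma is the main estimate. Perturbations of an isometric intertwiner by a smaller intertwiner appear in \cite[Lemma 3.2]{DLP05}. Here we let the perturbation depend on a complex parameter and differentiate.

\begin{lem}\label{lem:cauchy}
If $U$ is an isometric intertwiner and $Y$ is a contractive intertwiner, then
\[
\|(I-UU^*)(TY-YU^*TU)\|\leq\sqrt6\,\beta.
\]
\end{lem}

\begin{proof}
Take unit vectors $\xi\in\cF_n$ and $y\in\ker U^*$. For $|\lambda|<1$, put
\[
x_\lambda=(U+\lambda Y)\xi,\qquad y_\lambda=(I+\bar\lambda UY^*)^{-1}y=\sum_{j\geq0}(-\bar\lambda)^j(UY^*)^jy.
\]
Since $(U+\lambda Y)^*=U^*(I+\bar\lambda UY^*)$, the vector $y_\lambda$ is orthogonal to the range of the intertwiner $U+\lambda Y$. By \eqref{eq:test}, the analytic function $f(\lambda)=\langle Tx_\lambda,y_\lambda\rangle$ satisfies $|f(\lambda)|\leq\beta\|x_\lambda\|\|y_\lambda\|$.

On the circle $|\lambda|^2=1/2$, Parseval's identity shows that the mean of $\|x_\lambda\|^2$ is at most $3/2$ and the mean of $\|y_\lambda\|^2$ is at most $2$. So the mean of $|f|$ is at most $\sqrt3\,\beta$, and Cauchy's formula gives $|f'(0)|\leq\sqrt6\,\beta$. It remains to note that
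\[
f'(0)=\langle TY\xi,y\rangle-\langle TU\xi,UY^*y\rangle=\langle(TY-YU^*TU)\xi,y\rangle.\qedhere
\]
\end{proof}

We remove the factor $I-UU^*$ by letting $U$ tend weakly to zero, and then approximate a limit of the compressions $U^*TU$ by an element of $\cL_n$. For $n\geq2$ we exploit commuting isometries with orthogonal ranges, an idea from \cite{Ber98}. For $n=1$ we average to a Toeplitz operator, as in \cite{Arv75,Dav87}, and apply Nehari's theorem \cite{Neh57}: if $\psi\in L^\infty(\mathbb{T})$, then there is $g\in H^\infty$ such that $\|\psi-g\|_\infty$ equals the norm of the Hankel matrix $[\hat\psi(-1-p-q)]_{p,q\geq0}$.

\begin{prop}\label{prop:symbol}
If $V$ has a wandering vector, then there is $B\in\cL_n$ such that $\|TY-YB\|\leq(1+\sqrt6)\beta$ for every contractive intertwiner $Y$.
\end{prop}

\begin{proof}
Let $U$ be an isometric intertwiner. Put $U_k=UR_{1^k}$ if $n=1$ and $U_k=UR_{21^k}$ if $n\geq2$, and let $A_k=U_k^*TU_k$. For a contractive intertwiner $Y$ and unit vectors $\xi$ and $y$, Lemma \ref{lem:cauchy} gives
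\[
|\langle(TY-YA_k)\xi,y\rangle|\leq\sqrt6\,\beta+2\|T\|\|U_k^*y\|.
\]
Now $U_k^*\to0$ strongly. Hence $\|TY-YA\|\leq\sqrt6\,\beta$ whenever $A$ is a weak cluster point of the $A_k$ or of their Ces\`aro means. It suffices to find one such $A$, and $B\in\cL_n$, with $\|A-B\|\leq\beta$.

Suppose that $n=1$. Identify $\cF_1$ with $H^2$, with basis $e_j=\xi_{1^j}$, and let $A$ be a weak cluster point of the Ces\`aro means. Since $L_1^*A_kL_1=A_{k+1}$, we have $L_1^*AL_1=A$, so $A$ is a Toeplitz operator with a symbol $\psi\in L^\infty(\mathbb{T})$. Let $P_j$ be the projection onto $L_1^jH^2$. By \eqref{eq:test}, $\|P_j^\perp A_kP_j\|\leq\beta$ for all $k$, so $\|P_j^\perp AP_j\|\leq\beta$. The entries of this corner are
\[
\langle Ae_{j+p},e_{j-1-q}\rangle=\hat\psi(-1-p-q),\quad p\geq0,\ 0\leq q<j.
\]
As $j$ is arbitrary, Nehari's theorem provides $g\in H^\infty$ with $\|\psi-g\|_\infty\leq\beta$. Take $B$ to be multiplication by $g$.

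Suppose that $n\geq2$, so that the $U_k$ have pairwise orthogonal ranges. Pass to a subsequence along which $A_k$ converges weakly, say to $A$. Let $\varphi$ be a weak-operator continuous functional of norm one on $\rB(\cF_n)$ that annihilates $\cL_n$. By the singular value decomposition,
\[
\varphi=\sum_{i=1}^m\langle\,\cdot\,\zeta_i,\eta_i\rangle\quad\text{with}\quad\sum\|\zeta_i\|^2=\sum\|\eta_i\|^2=1.
\]
For distinct $k_1,\ldots,k_m$, the unit vectors $x=\sum U_{k_i}\zeta_i$ and $y=\sum U_{k_i}\eta_i$ satisfy $\langle V_wx,y\rangle=\varphi(L_w)=0$ for all $w$. Thus, by \eqref{eq:test},
\[
\Big|\sum_{i,j}\langle TU_{k_i}\zeta_i,U_{k_j}\eta_j\rangle\Big|\leq\beta.
\]
Let $k_1,\ldots,k_m$ tend to infinity one after another. The terms with $i\neq j$ disappear because $U_k\to0$ weakly, leaving $|\varphi(A)|\leq\beta$. By the Hahn--Banach separation theorem, the weakly compact ball of radius $\beta$ about $A$ meets the weakly closed subspace $\cL_n$.
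\end{proof}

To turn this into an estimate for individual vectors, we factor an intertwiner through its graph. This device comes from \cite[Theorem 1.6]{DKP01} and \cite[Section 2]{DLP05}.

\begin{cor}\label{cor:vectors}
With $B$ as in Proposition \ref{prop:symbol},
\[
\|Tx-J_xB\vac\|\leq(1+\sqrt6)\beta\|x\|,\quad x\in\cD.
\]
\end{cor}

\begin{proof}
For $\varepsilon>0$, the map $Z\xi=J_x\xi\oplus\varepsilon\xi$ is an intertwiner for $V\oplus L$ that is bounded below. Let $M$ be its range. In the notation of Theorem \ref{thm:wold}, $M_k$ is the image under $Z$ of $\overline{\mathrm{span}}\{\xi_w\mid|w|\geq k\}$, so $M_\infty=0$ and $\dim(M\ominus M_1)=1$. Therefore $M$ is the range of an isometric intertwiner $U$ for $V\oplus L$.

Let $Y$ be the first coordinate of $U$, which is a contractive intertwiner for $V$, and let $G=U^*Z$. Then $Z=UG$, so $J_x=YG$ and $\|G\vac\|^2=\|x\|^2+\varepsilon^2$. Moreover $UGL_i=(V_i\oplus L_i)UG=UL_iG$, so $G$ commutes with each $L_i$, and hence with $B$. It follows that
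\[
Tx-J_xB\vac=(TY-YB)G\vac.
\]
Apply Proposition \ref{prop:symbol} and let $\varepsilon\to0$.
\end{proof}

On the orthogonal complement of $\cD$, it will be enough to approximate $T$ by an element of $\rW^*(V)$. For this we use the following standard result of Christensen \cite{Chr77}, which in this form depends on the work of Connes \cite{Con76}.

\begin{thm}[Christensen]\label{thm:chr}
Let $\mathcal{M}\subseteq\rB(\cH)$ be a von Neumann algebra whose commutant is injective, that is, the range of a contractive projection on $\rB(\cH)$. Then $\mathcal{M}$ is hyperreflexive with distance constant at most $4$.
\end{thm}

We check the hypothesis by the fixed point argument of \cite{FK13}, with an extra term so that it covers every tuple.

\begin{cor}\label{cor:vn}
There is $T_0\in\rW^*(V)$ with $\|T-T_0\|\leq4\beta$.
\end{cor}

\begin{proof}
Let $E=I-\sum V_iV_i^*$, and consider the weak-* continuous, unital, completely positive map $\Gamma(C)=ECE+\sum V_iCV_i^*$ on $\rB(\cH)$. It fixes every element of $\rW^*(V)'$. Conversely, if $\Gamma(C)=C$, then $CV_j=V_jC$ and $V_j^*C=CV_j^*$, because $EV_j=0$. A pointwise weak-* cluster point of the averages $\frac1N\sum_{k<N}\Gamma^k$ is therefore a contractive projection onto $\rW^*(V)'$. Now Theorem \ref{thm:chr} applies. We have $\beta(T,\rW^*(V))\leq\beta$, and the distance is attained by weak compactness.
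\end{proof}

It remains to join the two approximations. The splitting into two columns is modelled on \cite{FK13}, with the projection onto $\overline{\cD}$ taking over the role of the structure theorem.

\begin{thm}\label{thm:main}
For every $n\geq1$, every isometric $n$-tuple is hyperreflexive with distance constant at most $6$.
\end{thm}

\begin{proof}
Let $T_0$ be as in Corollary \ref{cor:vn}. If $V$ has no wandering vector, then $T_0\in\rW(V)$ by Corollary \ref{cor:member}(a), and we are done.

Otherwise, take $B$ from Proposition \ref{prop:symbol}, and let $Q$ be the projection onto $\overline{\cD}$. By Corollary \ref{cor:vectors}, the linear map $x\mapsto J_xB\vac$ on $\cD$ extends to a bounded operator $S_0=S_0Q$ on $\cH$ with $\|(T-S_0)Q\|\leq(1+\sqrt6)\beta$. Put
\[
S=S_0+T_0Q^\perp.
\]

If $C\in\rW^*(V)'$ and $x\in\cD$, then $Cx\in\cD$ and $J_{Cx}=CJ_x$. As the same holds for $C^*$, the operator $C$ commutes with $Q$ and with $S_0$. Hence $S\in\rW^*(V)$. Furthermore, for every intertwiner $J_x$ and every word $w$,
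\[
SJ_x\xi_w=S_0V_wx=J_xR_wB\vac=J_xB\xi_w.
\]
So $S\in\rW(V)$ by Corollary \ref{cor:member}(b). Finally,
\[
\|T-S\|^2\leq\|(T-S_0)Q\|^2+\|(T-T_0)Q^\perp\|^2\leq\big((1+\sqrt6)^2+16\big)\beta^2\leq28\beta^2,
\]
and $\sqrt{28}<6$.
\end{proof}

\begin{rem*}
It is noted in \cite{FK13} that for $n\geq2$ the constant can be reduced to $\sqrt{26}$. Ours can be reduced to $((1+\sqrt6)^2+4)^{1/2}<4$ for all $n$, by finding $T_0$ with $\|T-T_0\|\leq2\beta$.

The distance to $\rW(V)$ is computed by finite rank functionals, each supported on a separable subspace that reduces $T$ and $V$. So we may assume that $\cH$ is separable. The injective algebra $\rW^*(V)'$ is then generated by an increasing sequence of finite-dimensional unital $*$-algebras $\mathcal{N}_j$ (see \cite{Con76} and \cite[Chapter XVI]{Tak03}). In each matrix summand $\mathrm{M}_d$ of $\mathcal{N}_j$, choose independently a random self-adjoint unitary $s$ whose law is invariant under unitary conjugation and change of sign, with $\mathbb{E}[(\operatorname{Tr}s)^2]=1$. This is possible because $(\operatorname{Tr}s)^2$ can be at most $1$ and can equal $d^2$. The linear map $a\mapsto\mathbb{E}[sas]$ on $\mathrm{M}_d$ fixes the identity, has trace $1$, and by Schur's lemma is a scalar on the traceless matrices. Hence it annihilates them. If $\sigma$ is the direct sum of the chosen unitaries, it follows that $\mathbb{E}[\sigma T\sigma]\in\mathcal{N}_j'$. Also $\|T-\sigma T\sigma\|\leq2\beta$, since the eigenspaces of $\sigma$ reduce $V$. Take $T_0$ to be a weak cluster point of these averages as $j\to\infty$.
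\end{rem*}

\end{document}
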